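\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\Sone}{\mathcal S_1}
\newcommand{\Stwo}{\mathcal S_2}
\newcommand{\sm}{\setminus}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\park}{\operatorname{park}}
\newcommand{\ten}{\mathsf A}
\newcommand{\elf}{\mathsf B}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\numberwithin{equation}{section}

\title{On intervals in the higher Stasheff--Tamari orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Edelman, Rambau and Reiner proved that both higher Stasheff--Tamari orders on the triangulations of the cyclic polytope $C(n,d)$ have spherical proper parts. They conjectured that an open interval of the second order is a homotopy sphere if it comes from a polytopal subdivision, and is contractible otherwise. We show that this holds if and only if $d\le 4$ or $n\le d+5$.

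This is also exactly the range in which the two orders coincide. In particular they differ for $C(11,5)$, contrary to a published theorem; the example can be checked by hand. The analogue of the conjecture for the first order is false as well, and so is Reiner's conjecture on intervals in the higher Bruhat orders.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the topology of intervals in the two \emph{higher Stasheff--Tamari orders} \cite{KV,ER} on the triangulations of the cyclic polytope $C(n,d)$. The first order $\Sone(n,d)$ is generated by increasing bistellar flips. The second order $\Stwo(n,d)$ compares the heights of triangulations lifted to $C(n,d+1)$.

Edelman, Rambau and Reiner \cite[Theorem~1.1]{ERR} showed that the proper part of either poset is a homotopy $(n-d-3)$-sphere. The triangulations refining a polytopal subdivision $\delta$ form an interval in both orders, and we call such intervals \emph{facial}. A facial interval is a product of higher Stasheff--Tamari orders. So by \cite{ERR,Wal} its open interval is a homotopy sphere of dimension $r(\delta)-2$ whenever
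\[
r(\delta):=\sum_{V\text{ a cell of }\delta}(|V|-d-1)
\]
is positive. Conjecture~7.1 of \cite{ERR} predicts that all other open intervals of $\Stwo(n,d)$ are contractible. Our main result decides this for every $n$ and $d$. (For $d=1$ both orders are the same Boolean lattice.)

\begin{Theorem}\label{thm:main}
For $d\ge2$ and $n\ge d+2$ the following are equivalent.
\begin{enumerate}
\item[(i)] For every non-facial interval $[T,T']$ of $\Stwo(n,d)$, the open interval $(T,T')$ is contractible.
\item[(ii)] $\Sone(n,d)=\Stwo(n,d)$.
\item[(iii)] $d\le4$ or $n\le d+5$.
\end{enumerate}
\end{Theorem}

In the range (iii) this gives the homotopy type of every interval of both orders. The M\"obius function is $(-1)^{r(\delta)}$ on facial intervals and $0$ on all others.

For $d\le3$, statements (i) and (ii) are contained in \cite{ER,ERR}. The proof of (i) there uses the lattice property, which fails for $\Stwo(9,4)$. The consequence of the conjecture for the Generalized Baues Problem was proved in all dimensions by Rambau and Santos \cite{RS}, by other means.

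Theorem~\ref{thm:main} \emph{contradicts the main theorem of Williams} \cite{W26}, which asserts (ii) for all $n$ and $d$, as conjectured in \cite{ER}. We therefore give our counterexample in $C(11,5)$ in a form that needs only the definitions and the standard criterion \eqref{eq:crit}. No result of \cite{W26} is used. For $n\le d+5$, statement (ii) also follows by combining results of Ziegler \cite{Z} and Thomas \cite{Th02,Th03}, and our proof of that case relies on Ziegler's theorem.

Since the orders differ, one might hope to save the conjecture by passing to $\Sone(n,d)$. Our second result rules this out.

\begin{Theorem}\label{thm:first}
The poset $\Sone(20,13)$ has a non-facial interval whose open interval is disconnected. So does the higher Bruhat order $B(10,4)$.
\end{Theorem}

The second assertion disproves a conjecture of Reiner \cite[Conjecture~6.9]{Rei}. That conjecture was proved for $B(m,2)$ by McConville \cite{McC} and for $B(m,m-3)$ by Poliakova \cite{P1}.

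To prove Theorem~\ref{thm:main} we replace an interval by a simplicial complex on the flips available at its bottom element. A descent lemma reduces the positive cases to $d=4$ and to odd $d$ with $n\le d+5$, where this complex turns out to be a cone. The same lemma reduces the negative cases to $C(11,5)$. Both of our counterexamples grew out of Ziegler's proof that $B(8,3)$ is not ordered by inclusion \cite{Z}.

Section~\ref{sec:basics} fixes notation and collects known facts. Section~\ref{sec:main} proves Theorem~\ref{thm:main}, using lemmas established in Sections~\ref{sec:example}, \ref{sec:four} and~\ref{sec:few}. Section~\ref{sec:first} proves Theorem~\ref{thm:first}, and Section~\ref{sec:open} lists what remains open.

\section{Notation and Basic Facts}\label{sec:basics}

Throughout, $d\ge2$. Triangulations are simplicial complexes on $[n]=\{1,\dots,n\}$, and we often omit braces and commas from sets. We write $C(V,d)$ for the subpolytope spanned by $V\subseteq[n]$, and $\le_1,\le_2$ for the two orders.

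An element $y\notin S$ is an \emph{even} (\emph{odd}) \emph{gap} of $S$ if an even (odd) number of elements of $S$ exceed $y$. For $|V|\ge d+2$, the \emph{lower} (\emph{upper}) \emph{facets of $V$} are the $(d+1)$-subsets of $V$ all of whose gaps in $V$ are even (odd). These are the lower (upper) facets of $C(V,d+1)$, and they form a triangulation $\hat0_V$ (respectively $\hat1_V$) of $C(V,d)$. We drop the subscript when $V=[n]$.

For $X=\{x_1<\dots<x_{d+2}\}$ put
\[
X^+=\{x_{d+2},x_d,\dots\},\qquad X^-=\{x_{d+1},x_{d-1},\dots\}.
\]
The pairs $(X^+,X^-)$ are the circuits of $C(n,d)$. The relative interiors of the two simplices meet, so no triangulation contains both, and in $C(n,d+1)$ the simplex $X^+$ passes above $X^-$. The lower facets of $X$ omit an element of $X^+$, and the upper facets omit an element of $X^-$.

We call $X$ a \emph{flip of $T$} if its lower facets lie in $T$. They are then the only $d$-simplices of $T$ containing $X^-$. Replacing them by the upper facets gives the triangulation $T+X$. Every face deleted contains $X^-$, and every face created contains $X^+$. The relations $T<_1T+X$ generate $\Sone(n,d)$. For the second order,
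\begin{equation}\label{eq:crit}
T\le_2T'\iff\text{there is no $X$ with $X^+\in T$ and $X^-\in T'$}
\end{equation}
(compare \cite{ER,W22}). Indeed, it suffices to compare heights at the vertices of the common refinement of $T$ and $T'$. Each of these is a vertex of $C(n,d)$ or the crossing point of a circuit. For odd $d$, the reflection $i\mapsto n+1-i$ preserves both orders.

For a subdivision $\delta$, let $\hat0_\delta$ and $\hat1_\delta$ be its refinements by $\hat0_V$, respectively $\hat1_V$, in every cell $V$. Its facial interval is $[\hat0_\delta,\hat1_\delta]$, and refinement of subdivisions corresponds to inclusion of these intervals \cite[Lemma~6.2 and its proof]{ERR}.

A \emph{patch} of $T$ is a set $V$ with $|V|\ge d+2$ and $\hat0_V\subseteq T$. Cyclic polytopes are simplicial. Hence the subdivisions with $\hat0_\delta=T$ correspond to the families of patches of $T$ in which no two share a $d$-simplex.

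The \emph{windows} of $V$ are the $|V|-d-1$ flips of $\hat0_V$, ordered by their maxima. For odd $d$ they are the sets of $d+2$ consecutive elements of $V$. For even $d$ they consist of $\min V$ and $d+1$ consecutive elements of $V\sm\min V$.

We use the following known results.

\begin{Theorem}[\cite{ER,Ram}]\label{thm:known}
\leavevmode
\begin{enumerate}
\item[(a)] $\Sone(n,d)$ has bottom $\hat0$ and top $\hat1$. The relation $T\le_1T'$ implies $T\le_2T'$, and the converse holds for $d\le3$.
\item[(b)] In a triangulation of $C(n+1,d+1)$, the link of the first or the last vertex is a triangulation of the cyclic $d$-polytope on the other vertices.
\item[(c)] Let $S=\{s_1<\dots<s_{d+1}\}$ range over the $d$-simplices of a triangulation $T$ of $C(n,d)$. The simplices $S\cup\{n+1\}$, together with $\{s_1,\dots,s_d,l,l+1\}$ for $s_d<l<s_{d+1}$, form a triangulation $E(T)$ of $C(n+1,d+1)$.
\item[(d)] For $n=d+3$, the poset $\Sone(n,d)$ is the union of two maximal chains. One performs the flips $[n]\sm v$ with $v\equiv n\pmod 2$ in decreasing order of $v$. The other performs those with $v\not\equiv n\pmod2$ in increasing order of $v$.
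\end{enumerate}
\end{Theorem}

The \emph{packet} of a $(k+2)$-set $P$ is the list of its $(k+1)$-subsets in lexicographic order. A family $u$ of $(k+1)$-subsets of $[m]$ is \emph{consistent} if it meets every packet in an initial or a final segment. The \emph{higher Bruhat order} $B(m,k)$ consists of the consistent families, ordered by adding one set at a time. We call $u$ \emph{compatible} with $\rho\in B(m,k+1)$ if it meets the packet of $P$ in an initial segment when $P\notin\rho$, and in a final segment when $P\in\rho$.

\begin{Theorem}[{\cite{MS}, \cite[Theorems 4.1, 4.5]{Z}}]\label{thm:bruhat}
\leavevmode
\begin{enumerate}
\item[(a)] The empty and the full family are the bottom and top of $B(m,k)$. Along a maximal chain, the sets $P$ whose packets are added in reverse order form an element of $B(m,k+1)$, with which all members of the chain are compatible.
\item[(b)] If $u\subseteq u'$ are compatible with $\rho$, one can pass from $u$ to $u'$ by single additions through families compatible with $\rho$.
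\item[(c)] If $m-k\le4$, then $B(m,k)$ is ordered by inclusion.
\end{enumerate}
\end{Theorem}

Let $\varphi:[n]\to[m]$ be a weakly increasing surjection, with $m>d$. The images of those $d$-simplices of $T$ on which $\varphi$ is injective form a triangulation of $C(m,d)$, the \emph{contraction} of $T$ \cite{Ram,RS}. To see this, slide the vertices of each fiber together along the moment curve. The non-degenerate limits still cover the polytope, and a circuit between two of them would lift to $T$.

A \emph{cut} is a $(d+1)$-subset $x$ of $[n-1]$. Cutting $[n]$ after each element of $x$ gives $d+2$ \emph{blocks}, which we call plus and minus alternately, the last being plus. A \emph{plus} (\emph{minus}) \emph{transversal} consists of one vertex from each plus (minus) block. Contracting the blocks gives one of the two triangulations of $C(d+2,d)$. So $T$ contains a plus transversal or a minus transversal, and it cannot contain both. In the first case $x$ is an \emph{inversion} of $T$. The inversions of a contraction are the cuts that pull back to inversions of $T$.

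The set $I(T)$ of inversions, and parts (a)--(c) of the next lemma, are essentially due to Thomas \cite{Th02,Th03}.

\begin{Lemma}\label{lem:inv}
\leavevmode
\begin{enumerate}
\item[(a)] $T\le_2T'$ if and only if $I(T)\subseteq I(T')$.
\item[(b)] $I(T+X)\sm I(T)$ consists of the cuts all of whose blocks meet $X$.
\item[(c)] $I(T)$ is consistent.
\item[(d)] Suppose that every window $X$ of $V$ is a flip of $T$ with $T+X\le_2T'$. Then every cut all of whose blocks meet $V$ is an inversion of $T'$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Part (a) restates \eqref{eq:crit}. For (b), a cut changes status exactly when $X^-$ is a minus transversal and $X^+$ is a plus transversal.

For (c) we may contract to $n=d+3$. Put $x^i=[n-1]\sm i$. By (b), the flip $[n]\sm v$ adds $x^{v-1}$ and $x^v$, as far as these exist. Now apply Theorem~\ref{thm:known}(d).

For (d), contract $T'$ by a map that is bijective on $V$ and whose fibers refine the blocks of the given cut. Every cut consisting of $d+1$ consecutive integers is an inversion of the contraction, because some window meets all its blocks. Any other cut $x$ misses some $g$ with $\min x<g<\max x$. The first and last members of the packet of $x\cup g$ have smaller diameter than $x$. By (c) and induction on the diameter, $x$ is an inversion.
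\end{proof}

For odd $d$, call the sets $X^-$ \emph{inner simplices}. They are the $\frac{d+1}2$-subsets of $[2,n-1]$ without two consecutive integers. An inner simplex $B$ lies in $T$ if and only if the cut whose minus blocks are the singletons of $B$ is not an inversion. A flip $X$ deletes the inner simplex $X^-$, deletes no other, and creates none. With \eqref{eq:crit} this gives a criterion of Williams \cite{W22}.

\begin{Lemma}\label{lem:odd}
Let $d$ be odd. Then $T\le_2T'$ if and only if every inner simplex of $T'$ lies in $T$. In that case a flip $X$ of $T$ satisfies $T+X\le_2T'$ if and only if $X^-\notin T'$.\qed
\end{Lemma}

\section{The Homotopy Types of Intervals in $\Stwo(n,d)$}\label{sec:main}

We first describe how the flips of a triangulation overlap. Say that $X'$ \emph{follows} $X$ if $X$ and $X'$ are the first and second windows of a $(d+3)$-set. They then share the lower facet $X\sm\max X$.

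\begin{Lemma}\label{lem:overlap}
If two patches $V,V'$ of $T$ share a $d$-simplex, then they have a common window, or the first window of one follows the last window of the other.
\end{Lemma}

\begin{proof}
Put $U=V\cap V'$. The set $C(V,d)\cap C(V',d)$ is convex and is a union of common $d$-simplices of $\hat0_V$ and $\hat0_{V'}$. So it equals $C(U,d)$. If $|U|\ge d+2$, these simplices form $\hat0_U$, and any window of $U$ is a common window.

Otherwise $U=\{s_1<\dots<s_{d+1}\}$ is a simplex. Let $y\in V\sm U$ and $y'\in V'\sm U$; both are even gaps of $U$. The vertex $y$ lies beyond the facet $U\sm s$ of $C(U,d)$ exactly when $s$ belongs to $N(y):=(U\cup y)^+\sm y$. The sets $N(y)$ and $N(y')$ are disjoint, since otherwise a neighbor of $U$ in $T$ would lie in both patches.

Now $N(y)=\{s_d,s_{d-2},\dots\}$ if $y>s_{d+1}$, and $s_{d+1}\in N(y)$ otherwise. So we may assume that all $y'$ exceed $s_{d+1}$ and no $y$ does. If exactly $j$ elements of $U$ lie below $y$, then $j\equiv d+1\pmod2$, and $j\ge2$ would give $s_{j-1}\in N(y)\cap N(y')$. Hence $j=0$ for odd $d$ and $j=1$ for even $d$. Thus the first window of $V'$ follows the last window of $V$.
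\end{proof}

In particular, two distinct flips of $T$ share a lower facet only if one follows the other. Two followers of one flip would share a lower facet without following each other, and so would two predecessors. The flips of $T$ therefore fall into disjoint directed paths, which we call \emph{strings}; compare \cite[Lemma~3.1]{McC}. A \emph{run} is a set of consecutive members of a string. It is the set of windows of its union. By the gap criterion, if the union of a run is a patch, so is the union of any subrun.

For $\hat0_\delta=T$, let $W(\delta)$ be the set of all windows of the cells of $\delta$. By Lemma~\ref{lem:overlap}, a set of flips has the form $W(\delta)$ if and only if the union of each of its maximal runs is a patch. These unions are then the non-simplex cells of $\delta$. For $T<_2T'$ define
\begin{align*}
\Phi(T,T')&=\{X: X\text{ is a flip of $T$ and }T+X\le_2T'\},\\
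\Delta(T,T')&=\{W(\delta):\hat0_\delta=T\text{ and }W(\delta)\subseteq\Phi(T,T')\}.
\end{align*}
Then $\Delta(T,T')$ is a simplicial complex with vertex set $\Phi(T,T')$. Each minimal non-face is a run with at least two members, and we call its union an \emph{obstruction}. An obstruction is not a patch, but the union of each proper subrun is. A vertex that is a window of no obstruction is a cone point.

One reaches $\hat1_\delta$ from $T$ by flips inside the cells of $\delta$. So Lemma~\ref{lem:inv} gives
\begin{equation}\label{eq:join}
\hat1_\delta\le_2T'\iff W(\delta)\subseteq\Phi(T,T').
\end{equation}
Hence the face poset of $\Delta(T,T')$ is isomorphic to the poset of those $U\in(T,T']$ for which $[T,U]$ is facial.

We shall use the fact that deleting from a finite poset $Q$ any set of elements $q$ with $Q_{<q}$ contractible preserves the homotopy type \cite[Sublemma~6.6]{ERR}. The next lemma follows the scheme of \cite{McC}.

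\begin{Lemma}\label{lem:reduce}
If $\Delta(T,T')$ is contractible for all $T<_2T'$ in $\Stwo(n,d)$, then statement {\rm(i)} of Theorem~\ref{thm:main} holds for $(n,d)$.
\end{Lemma}

\begin{proof}
Let $[T,T']$ be non-facial. By induction on the size of the interval, we may delete from $(T,T')$ all $U$ with $[T,U]$ non-facial. What remains is the face poset of $\Delta(T,T')$.
\end{proof}

\begin{Lemma}[Descent Lemma]\label{lem:descent}
Each of the statements {\rm(i)} and {\rm(ii)} of Theorem~\ref{thm:main} passes from $(n+1,d)$ to $(n,d)$, and from $(n+1,d+1)$ to $(n,d)$.
\end{Lemma}

\begin{proof}
Subdivide $C(n+1,d)$ into $C(n,d)$ and the simplices joining $n+1$ to the facets it sees. This exhibits both orders for $(n,d)$ as a facial interval of those for $(n+1,d)$, and proves the first claim.

For a triangulation $U$ of $C(n+1,d+1)$, let $\lk U$ be the link of $n+1$. A cut $x$ is an inversion of $\lk U$ exactly when $x\cup\{n\}$ is not an inversion of $U$. A flip of $U$ either leaves $\lk U$ unchanged or undoes a flip in it. So $\lk$ reverses both orders, and $\lk E(T)=T$. We claim that
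\begin{equation}\label{eq:adjoint}
E(T)\le_2U\iff\lk U\le_2T .
\end{equation}
Only the implication from right to left needs proof. Let $y$ be an inversion of $E(T)$ with plus transversal $F\in E(T)$, and put $x=y\sm\max y$. Since $F$ contains no two consecutive integers, the form of $E(T)$ shows that $F\sm\max F\in T$. This is a minus transversal of $x$. So $x$ is not an inversion of $T$, and hence not of $\lk U$. Adding $n+1$ to a minus transversal of $x$ in $\lk U$ gives a plus transversal of $y$ in $U$. This proves \eqref{eq:adjoint}.

Now let $T<_2T'$, so that $E(T')<_2E(T)$. If (ii) holds for $(n+1,d+1)$, then $E(T')<_1E(T)$, and taking links gives $T<_1T'$.

Suppose that (i) holds for $(n+1,d+1)$. The poset $[E(T'),E(T))$ has a bottom element, so it is contractible. By the dual of the deletion principle, so is its subposet consisting of the elements $\hat0_\varepsilon$ with $\hat1_\varepsilon=E(T)$.

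If $\hat1_\varepsilon=E(T)$, then every non-simplex cell of $\varepsilon$ contains $n+1$. Otherwise, retriangulating that cell would give $U<_2E(T)$ with $\lk U=T$, against \eqref{eq:adjoint}. Moreover $\hat1_{V\cup\{n+1\}}$ is the cone over $\hat0_V$ with apex $n+1$. So these $\varepsilon$ correspond, compatibly with refinement, to the subdivisions $\delta$ with $\hat0_\delta=T$, and $\lk\hat0_\varepsilon=\hat1_\delta$. By \eqref{eq:adjoint}, $E(T')\le_2\hat0_\varepsilon$ if and only if $\hat1_\delta\le_2T'$. Thus $\Delta(T,T')$ is contractible, and Lemma~\ref{lem:reduce} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume (i). A covering relation of $\Stwo(n,d)$ has an empty, hence non-contractible, open interval. So it is a facial interval with two elements, that is, a flip. This gives (ii).

If (ii) held for some $d\ge5$ and $n\ge d+6$, it would hold for $(11,5)$ by the Descent Lemma. This contradicts Lemma~\ref{lem:example}. So (ii) implies (iii).

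By Lemmas~\ref{lem:four} and~\ref{lem:few}, $\Delta(T,T')$ is a cone if $d=4$, and also if $d$ is odd and $n\le d+5$. Lemma~\ref{lem:reduce} gives (i) in these cases, and the Descent Lemma gives it in the rest of the range (iii).
\end{proof}

\section{A Lemma on $C(11,5)$}\label{sec:example}

\begin{Lemma}\label{lem:example}
There are triangulations $T,T'$ of $C(11,5)$ with $T<_2T'$ and $T\not\le_1T'$.
\end{Lemma}

\begin{proof}
Write $\ten=10$ and $\elf=11$. Mirror images refer to $i\mapsto12-i$. The $5$-simplices of $\hat0$ are the unions of three disjoint pairs $\{i,i+1\}$. Those of $\hat1$ consist of $1$, $\elf$ and two such pairs.

\emph{Step 1: the triangulation $T$.} Starting from $\hat0$, perform the following seven flips in order.
\[
\begin{array}{c|c|llll|lll}
X&X^-&\multicolumn{4}{c|}{\text{lower facets}}&\multicolumn{3}{c}{\text{upper facets}}\\\hline
2345678&357&345678&235678&234578&234567&245678&234678&234568\\
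1245678&257&245678^*&125678&124578&124567&145678&124678&124568\\
2345689&358&345689&235689&234589&234568^*&245689&234689&234569\\
1245689&258&245689^*&125689&124589&124568^*&145689&124689&124569\\
1234678&247&234678^*&124678^*&123478&123467&134678&123678&123468\\
1234689&248&234689^*&124689^*&123489&123468^*&134689&123689&123469\\
1236789&268&236789&126789&123689^*&123678^*&136789&123789&123679
\end{array}
\]
The lower facets listed are distinct. The starred ones are created in an earlier row, and the others belong to $\hat0$. So the flips are valid.

Next perform the mirror images of these seven flips. Their lower facets are $456789$, $346789$ and sets containing $\ten$, none of which occurs in the table. So these flips are valid too. Call the result $T$. It contains $123456$ and $6789\ten\elf$, hence the triangles $246$ and $68\ten$.

\emph{Step 2: the triangulation $T'$.} The upper facets of $123456\elf$ are $13456\elf$, $12356\elf$ and $12345\elf$. They and their mirror images are six distinct simplices of $\hat1$. Let $T'$ arise from $\hat1$ by the two decreasing flips at $123456\elf$ and $16789\ten\elf$.

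The sets $X^-$ are the $35$ triples in $[2,10]$ without two consecutive integers. None lies in $\hat1$, so only $246$ and $68\ten$ lie in $T'$. Both lie in $T$, so no corresponding $X^+$ does. By \eqref{eq:crit}, $T\le_2T'$. The triangle $249$ lies in $T$ and not in $T'$, so $T\ne T'$.

\emph{Step 3: the flips of $T$.} Let $X$ be a flip of $T$. Every $5$-simplex of $T$ containing $X^-$ lies in $X$, so any two of its other vertices are separated by an element of $X^-$. This rules out the following $19$ triples as candidates for $X^-$.
\[
\begin{array}{c|l|l}
\text{simplex of }T&\text{triples it rules out}&\text{their other mirror images}\\\hline
234569&249,\ 259,\ 269,\ 369,\ 469&38\ten,\ 37\ten,\ 36\ten,\ 368\\
123679&279,\ 379&35\ten,\ 359\\
134678&468&\\
23459\ten&24\ten,\ 25\ten&28\ten,\ 27\ten\\
23569\ten&26\ten&
\end{array}
\]
The first three simplices were created in Step~1 and never removed. The last two are untouched simplices of $\hat0$.

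An increasing flip creates no triangle, since $|X^+|=4$. So the $14$ triples deleted in Step~1 are not in $T$. This leaves only $X^-=246$ and $X^-=68\ten$. Every increasing flip of $T$ therefore deletes a triangle of $T'$, and later increasing flips cannot restore it. Hence $T\not\le_1T'$.
\end{proof}

The polytope $C(11,5)$ is also where Rambau and Santos \cite{RS} found triangulations with unusually few flips.

The argument of \cite{W26} lifts a flip from a contraction by way of the subpolytope supporting it. We have not checked that argument line by line, but we note that such subpolytopes need not lift. The triangulation $\{1236,1267,1345,1356,2367,3457,3567\}$ of $C(7,3)$ has the flip $13456$ after $6$ and $7$ are merged. Yet none of $13456$, $13457$, $134567$ spans a union of its simplices.

\section{Lemmas for $d=4$}\label{sec:four}

We find the cone point in a three-dimensional vertex link. For $L<_2L'$ in dimension $3$, call an edge of $L$ \emph{lost} if it is not in $L'$. Edges that are not inner lie on the boundary. So lost edges are inner, and every edge of $L'$ lies in $L$. By Theorem~\ref{thm:known}(a), $\Phi(L,L')\neq\emptyset$.

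\begin{Lemma}\label{lem:three}
Let $L<_2L'$ in dimension $3$. Choose $Y=\{p<b<q<c<r\}\in\Phi(L,L')$ with $b$ minimal and, subject to this, with $c$ maximal. Then:
\begin{enumerate}
\item[(a)] $L'$ contains an edge $py$ with $b<y<c$;
\item[(b)] $Y$ is a window of no obstruction for $(L,L')$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The link of an inner edge $ij$, with $i<j$, is a cycle. Call its vertices \emph{left}, \emph{middle} or \emph{right} according to their position relative to $i$ and $j$. Projection along $ij$ sends the vertex $t$ to $(t-i)(t-j)\cdot(1,t)\in\mathbb R^2$, and the link surrounds the origin. So the cycle runs through the left, the right and the middle vertices in turn, each group in increasing order, and no group is empty. Call $ij$ \emph{thin} if it has only one middle vertex in $L$.

Suppose that $ij$ is lost and has at least two left vertices. Let $u'<u$ be the last two, and let $w$ be the first right vertex. Then $u'uij$ and $uijw$ lie in $L$. In the link of $uj$, the middle vertex $i$ is adjacent to a left and to a right vertex, so $uj$ is thin.

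The edge $uj$ is also lost. Otherwise it has a middle vertex $v$ in $L'$, with $v\ne i$ because $ij$ is lost. Then $uv,vj\in L$. If $v<i$, then $vj$ forms a circuit with $uiw$. If $v>i$, then $uv$ forms a circuit with $u'ij$. Both are impossible.

The same holds on the right. A thin edge with one left and one right vertex is $X^-$ for a flip $X$. Iterating the step above, we obtain the following.
\begin{itemize}
\item[$(*)$] Let $ij$ be lost. If it is thin, there is a flip $X\in\Phi(L,L')$ with $X^-=i'j'$, $i'\le i$ and $j'\ge j$. If it has at least two left or at least two right vertices, there is such a flip with $i'j'\ne ij$.
\end{itemize}

For (a), take the least $y>b$ with $py\in L$; then $y\le q<c$. A middle vertex $v$ of $py$ satisfies $v\le b$. If $v<b$, then $vy$ forms a circuit with $pbc$. So if $py$ were lost it would be thin, and $(*)$ would contradict the minimality of $b$.

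For (b), let $V=\{v_1<\dots<v_k\}$ be an obstruction with window $Y$. Both $V\sm v_1$ and $V\sm v_k$ are patches. So the only remaining lower facet of $V$, namely $v_1v_2v_{k-1}v_k$, is not in $L$. Hence $v_1$ and $v_k$ are non-adjacent vertices of the link of $v_2v_{k-1}$, and this edge has at least two left or at least two right vertices. It is lost by Lemma~\ref{lem:inv}(d). Since $v_2\le b$ and $c\le v_{k-1}$, statement $(*)$ contradicts the choice of $Y$.
\end{proof}

\begin{Lemma}\label{lem:four}
For $T<_2T'$ in $\Stwo(n,4)$, the complex $\Delta(T,T')$ is a cone.
\end{Lemma}

\begin{proof}
Let $a$ be the least integer occurring in a cut in $I(T')\sm I(T)$. Contract $[1,a]$ to one vertex in $T$ and in $T'$, and let $L,L'$ be the links of this vertex. They triangulate $C([a+1,n],3)$. A tetrahedron $S$ lies in $L$ if and only if $t\cup S\in T$ for some $t\le a$. A cut $x$ is an inversion of $L$ if and only if $a\cup x$ is an inversion of $T$. In particular, an inner edge $ij$ lies in $L$ if and only if $tij\in T$ for some $t\le a$. The same holds for $L'$ and $T'$, so $L<_2L'$.

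Choose $Y=pbqcr$ as in Lemma~\ref{lem:three}. We show that $X=a\cup Y$ is a cone point.

\emph{Step 1: if $V$ is a patch of $L$ with all windows in $\Phi(L,L')$, then $a\cup V$ is a patch of $T$.} The lower facets of $a\cup V$ are the sets $a\cup S$, where $S$ is a union of two pairs of consecutive elements of $V$. As $|V|\ge5$, each such $S$ contains an edge $ij$ that is inner in $C(V,3)$. This edge is lost by Lemma~\ref{lem:inv}(d). We know that $t\cup S\in T$ for some $t\le a$. If $t<a$, the cut $\{a-1,i-1,i,j-1,j\}$ is not an inversion of $T$. By the choice of $a$ it is not an inversion of $T'$ either, which forces $ij\in L'$. So $t=a$.

\emph{Step 2: $X\in\Phi(T,T')$.} By Step~1, $X$ is a flip of $T$. Suppose that $T+X\not\le_2T'$. The only new triangle is $pqr$, so by \eqref{eq:crit} there is a triangle $tt't''\in T'$ with
\[
t<p<t'<q<t''<r .
\]
The triangles $pbr$, $bqr$, $pqc$, $pcr$ lie in $T$. As $T\le_2T'$, they exclude $t'<b$, $t'>b$, $t''<c$, $t''>c$ respectively. Thus $tbc\in T'$, and $t>a$ because $bc$ is lost. By Lemma~\ref{lem:three}(a), $T'$ also contains a triangle $t_0py$ with $t_0\le a$ and $b<y<c$. Then $t_0<t<p<b<y<c$ is a circuit inside $T'$, a contradiction.

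\emph{Step 3: $X$ is a window of no obstruction.} Such an obstruction would have the form $a\cup V$, with windows $a\cup Y'$ for the windows $Y'$ of $V$. Each $Y'$ is a flip of $L$, and it lies in $\Phi(L,L')$ by Lemma~\ref{lem:inv}(a),(b). The union of any proper subrun of the $Y'$ is a patch of $L$, while $V$ is not, by Step~1. So $V$ is an obstruction for $(L,L')$, against Lemma~\ref{lem:three}(b).
\end{proof}

\section{Lemmas for $n\le d+5$}\label{sec:few}

In this section $d$ is odd, $n\le d+5$, $T<_2T'$ and $\Phi=\Phi(T,T')$.

\begin{Lemma}\label{lem:nonempty}
The set $\Phi$ is non-empty. Consequently $\Sone(n,d)=\Stwo(n,d)$.
\end{Lemma}

\begin{proof}
By Theorem~\ref{thm:bruhat}(c) for $B(n-1,d)$, there is a cut $x\in I(T')\sm I(T)$ with $I(T)\cup\{x\}$ consistent. Let $A_1,\dots,A_{d+2}$ be its blocks. Contracting them turns $T$ into the lower triangulation of $C(d+2,d)$. So for each plus block $A_j$ there is a simplex $S_j\in T$ with one vertex in every block except $A_j$.

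Suppose that $S_j$ and $S_{j'}$ use different vertices of a block $A_i$. Split $A_i$ between these vertices and contract the resulting $d+3$ blocks. This gives a triangulation $U$ of $C(d+3,d)$. In the notation of the proof of Lemma~\ref{lem:inv}(c), $x^i\notin I(U)$ and $I(U)\cup\{x^i\}$ is consistent. By Theorem~\ref{thm:known}(d), $U$ has a flip that adds $x^i$, that is, a flip $[d+3]\sm v$ with $v\in\{i,i+1\}$.

The image of one of $S_j,S_{j'}$ contains $v$. Exchanging $i$ and $i+1$ turns it into a lower facet of this flip. But two $d$-simplices that differ by exchanging $i$ and $i+1$ lie on the same side of their common facet, so they cannot both be in $U$.

Hence the $S_j$ are the lower facets of one set $X$, which is a flip of $T$. Since $X^-$ is a minus transversal of $x\in I(T')$, we have $X^-\notin T'$. By Lemma~\ref{lem:odd}, $X\in\Phi$.
\end{proof}

\begin{Lemma}\label{lem:apex}
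Some member of $\Phi$ is not a window of any $(d+3)$-element obstruction containing $1$. By reflection, the same holds with $n$ in place of $1$.
\end{Lemma}

\begin{proof}
Suppose not, and let $V_1,\dots,V_k$ be these obstructions. Then $\Phi$ consists of the sets $X_j=V_j\sm\max V_j$ and $X'_j=V_j\sm1$. Each $X_j$ contains $1$ and so begins its string; different $j$ give different strings. Thus $\{X_1,\dots,X_k\}\in\Delta(T,T')$. By \eqref{eq:join} and Lemma~\ref{lem:nonempty} there is a sequence $\mathcal X$ of flips from $T$ to $T'$ that starts with $X_1,\dots,X_k$.

Deleted inner simplices never return, so no $d$-simplex is a lower facet of two members of $\mathcal X$. A lower facet of a member lies in $T$ or is an upper facet of an earlier member. A member with all lower facets in $T$ belongs to $\Phi$. It is then one of the $X_j$, because $X'_j$ shares a lower facet with $X_j$.

Every member of $\mathcal X$ contains $1$. Indeed, if a flip contains $1$, then so do its upper facets, since $d$ is odd. So the first member avoiding $1$ would have all its lower facets in $T$, and would be some $X_j$.

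Each lower facet $S$ of $X'_j$ lies in $T\sm T'$. It is therefore a lower facet of a member of $\mathcal X$, which must be $S\cup1$. For fixed $j$, these sets $S\cup1$ include $X_j$ and form one of the two triangulations of $C(V_j,d+1)$. The groups for different $j$ are disjoint. Merge each group into a single \emph{cell} $V_j$, and regard every other member of $\mathcal X$ as a cell by itself. Then each lower facet of a cell lies in $T$ or is an upper facet of another cell.

We finish with the stacking argument of \cite{Ram,RS}. Given sets $V\ne V'$, let $z$ be the largest element of their symmetric difference. Declare the set containing $z$ to be the larger if the number of common elements above $z$ is even, and the smaller otherwise. This is a total order of lexicographic type. If $F$ is an upper facet of $V'$ and a lower facet of $V$, then $V\cap V'=F$, and the gap criterion gives $V'<V$.

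So the smallest cell has all its lower facets in $T$. It is not a $V_j$, since obstructions are not patches. It is not an unmerged member, since all $X_j$ were merged. This is a contradiction.
\end{proof}

\begin{Lemma}\label{lem:few}
The complex $\Delta(T,T')$ is a cone.
\end{Lemma}

\begin{proof}
Suppose that every member of $\Phi\neq\emptyset$ is a window of an obstruction. Then $T\ne\hat0$. So $T$ lies above an atom, and it misses $Z^-$ for some set $Z$ of $d+2$ consecutive integers. Any inner simplex contained in a flip of $T$ lies in $T$. It follows that
\begin{equation}\label{eq:norun}
\text{no run of flips of $T$ has a union containing $[2,n-1]$,}
\end{equation}
since one member of such a run would contain $Z^-$.

Suppose that no member of $\Phi$ lies inside $[2,n-1]$. Then every obstruction has only two windows, and the first of them contains $1$. This contradicts Lemma~\ref{lem:apex}. So some $X\in\Phi$ lies inside $[2,n-1]$. By \eqref{eq:norun}, $n=d+5$ and $X=[2,n-1]\sm s$ for some $s\in[2,n-1]$.

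Let $Y$ be a flip of $T$ with $s\notin Y^-$. Then $Y^-$ lies in a lower facet of $X$, which must also be a lower facet of $Y$. So $Y$ is in the string of $X$. Consecutive members of a string have disjoint minus sets, so no other string has more than one member. Hence $\Phi$ lies in the string of $X$, which has at most three members by \eqref{eq:norun}. Thus $\Phi$ is a run of two or three flips whose union $V$ is not a patch.

If $|\Phi|=2$, then $V$ is an obstruction with $n-2$ elements. By \eqref{eq:norun} it contains $1$ or $n$, against Lemma~\ref{lem:apex}. So $|\Phi|=3$ and $V=[n]\sm s$.

Extend $\hat0_V$ to a triangulation $T_V$ of $C(n,d)$ by joining $s$ to the facets of $C(V,d)$ that it sees. An inner simplex containing $s$ forms a circuit with a subset of $V$. Its relative interior therefore meets $C(V,d)$, and it is not in $T_V$. An inner simplex avoiding $s$ lies in $X$, hence in both $T$ and $T_V$. So $T<_2T_V$, and Lemma~\ref{lem:nonempty} gives a flip $Y$ of $T$ with $s\in Y^-$. Since $Y\notin\Phi$, we have $Y^-\in T'$.

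Consequently some cut $x\notin I(T')$ has $\{s\}$ as a minus block. Choose one of least diameter. By Lemma~\ref{lem:inv}(d), every cut that does not have $\{s\}$ as a block is in $I(T')$.

Suppose that $x$ misses some $g$ with $\min x<g<\max x$. By reflection we may assume $g>s$. Put $P=x\cup g$. Then $P\sm s\in I(T')$ and $P\sm g\notin I(T')$, so $P\sm\max P\notin I(T')$ by consistency. This cut still has $\{s\}$ as a minus block, and its diameter is smaller, a contradiction.

So $x$ consists of consecutive integers. Hence there is a set $Z$ of $d+2$ consecutive integers with $s\in Z^-$ and $Z^-\in T'$, and therefore $Z^-\in T$. But $Z\sm s$ consists of $d+1$ consecutive elements of $V$, so it is a lower facet of a window of $V$. It thus lies in $T$, and it contains $Z^+$. This is the final contradiction.
\end{proof}

\section{Intervals in $\Sone(n,d)$ and in the Higher Bruhat Orders}\label{sec:first}

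We construct an interval of $B(10,4)$ with two maximal chains that cannot be deformed into each other, and then carry it over to triangulations.

For families of subsets of $[8]$, a star denotes the image under $i\mapsto9-i$, and a bar denotes the complementary family. Put
\begin{gather*}
\alpha=\{1235,1245,1345,2345,1236,1246,1346,2346,1256\},\qquad\beta=\overline{\{1234\}},\\
c_0=\alpha\cup\alpha^*,\qquad c_1=\beta\cap\beta^*.
\end{gather*}
Up to complementation, $c_0\subset c_1$ is Ziegler's pair in $B(8,3)$ \cite[Theorem~4.5]{Z}; see also \cite{P2}. The family $\alpha\cup\{1234\}$ is an order ideal for the componentwise order. So $\alpha$ meets the packets of $12345$ and $12346$ in final segments and all others in initial segments. No packet meets both $\alpha$ and $\alpha^*$.

For a consistent $c$ with $c_0\subseteq c\subseteq c_1$, the packets of $13478$, $13678$, $15678$, $12567$, $12367$, $12347$ give in turn the following implications for membership in $c$:
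\begin{equation}\label{eq:cycle}
1347\Rightarrow1378\Rightarrow1678\Rightarrow1567\Rightarrow1267\Rightarrow1237\Rightarrow1347 .
\end{equation}
These six sets lie in $c_1\sm c_0$. So one cannot pass from $c_0$ to $c_1$ through such families $c$ by changing one set at a time.

Take $M=\{0,1,\dots,9\}$ as the ground set of $B(10,4)$. Encode a family $v$ of $5$-subsets of $M$ by four families $(w;\lambda,\mu;\rho)$ of subsets of $[8]$:
\begin{align*}
w&=\{F:F\cup09\in v\},&\lambda&=\{Y:Y\cup0\in v\},\\
\mu&=\{Y:|Y|=4,\ Y\cup9\notin v\},&\rho&=\{Z\subseteq[8]:Z\in v\}.
\end{align*}
Inspecting the four kinds of packets shows that $v$ is consistent provided that $\rho$ is consistent, $\lambda$ and $\mu$ are compatible with $\rho$, and one of the following holds:
\begin{itemize}
\item $w=\emptyset$ and $\lambda\subseteq\mu$;
\item $\lambda=\mu$ and $w$ is compatible with $\overline\lambda$;
\item $w=\overline\emptyset$ and $\mu\subseteq\lambda$.
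\end{itemize}
With $\rho_0=\{12345,12346\}$, define
\[
u=(\emptyset;\alpha,\beta^*;\rho_0),\qquad u'=(\overline\emptyset;\beta,\alpha^*;\overline{\rho_0^*}).
\]
Along a saturated chain from $u$ to $u'$, the family $w$ runs through a maximal chain of $B(8,2)$. The \emph{type} of the chain is the family of $4$-sets whose packets are added to $w$ in lexicographic order.

\begin{Lemma}\label{lem:types}
The type $c$ of any saturated chain from $u$ to $u'$ is consistent and satisfies $c_0\subseteq c\subseteq c_1$. Both $c_0$ and $c_1$ occur as types.
\end{Lemma}

\begin{proof}
Consistency follows from Theorem~\ref{thm:bruhat}(a). The packet of $Y\cup09$ begins with $Y\cup0$ and ends with $Y\cup9$. So $Y\in c$ if $Y\cup0\in u$ or $Y\cup9\notin u'$, and $Y\notin c$ if $Y\cup9\in u$ or $Y\cup0\notin u'$. This gives $c_0\subseteq c\subseteq c_1$.

Now let $c\in\{c_0,c_1\}$. Let $\sigma$ be the family of $5$-sets whose packets meet $c$ in a proper non-empty final segment. For $c_1$, it is $\{12345,12346,12347,12348\}$. For $c_0$, it consists of the complements in $[8]$ of the triples
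\[
156,\quad256,\quad578,\quad678,\quad\text{and}\quad ijy\ \text{ with }i<j\le4<y,\ ij\ne34 .
\]
For each pair, the elements completing it to one of these triples form an initial or final segment of the other six elements. So $\sigma$ is consistent in both cases.

In both cases $\rho_0\subseteq\sigma$, no member of $\sigma\sm\rho_0$ contains a member of $\alpha$, and no member of $\sigma$ contains $5678$. Hence $\alpha$ and $\beta^*$ are compatible with every consistent family between $\rho_0$ and $\sigma$. By reflection, $\alpha^*$ and $\beta$ are compatible with every consistent family between $\overline{\sigma^*}$ and $\overline{\rho_0^*}$. Since $c^*=c$, we have $\sigma\subseteq\overline{\sigma^*}$, and $c$ is compatible with every consistent family between these two.

By Theorem~\ref{thm:bruhat}(b), and by Theorem~\ref{thm:bruhat}(c) for $B(8,4)$, each step in
\[
u\le(\emptyset;\alpha,\beta^*;\sigma)\le(\emptyset;c,c;\sigma)\le(\overline\emptyset;c,c;\sigma)
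\le(\overline\emptyset;c,c;\overline{\sigma^*})\le(\overline\emptyset;\beta,\alpha^*;\overline{\sigma^*})\le u'
\]
can be made by single additions. The resulting chain has type $c$.
\end{proof}

Split $[20]$ into the pairs $P_i=\{2i+1,2i+2\}$ for $i\in M$. For a $5$-subset $H$ of $M$, let $x(H)$ be the cut whose $15$ blocks are the pairs $P_i$ with $i\notin H$ and ten singletons. For a triangulation $T$ of $C(20,13)$ put
\[
\pi(T)=\{H:x(H)\in I(T)\}.
\]
By Lemma~\ref{lem:inv}, $\pi(T)$ is consistent, and a flip adds at most one set to it.

\begin{Lemma}\label{lem:section}
There is an order-preserving map $\psi:B(10,4)\to\Sone(20,13)$ with $\pi\circ\psi=\mathrm{id}$.
\end{Lemma}

\begin{proof}
\emph{Step 1: doubling the ground set.} This is a combinatorial form of lexicographic extension of oriented matroids. For $K\subseteq[20]$ with $|K|\le5$, define $\park(K)\subseteq M$ by treating the elements of $K$ in turn. An element of $P_i$ occupies the first free place $\ge i$ in $M$, or the last free place if there is none. Exchanging two successive elements does not change the occupied set, so $\park(K)$ is independent of the order. Hence $\park(K\cup y)$ is $\park(K)$ together with one place, which increases weakly with $y$.

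For a family $v$ of $5$-subsets or $6$-subsets of $M$, let $\tilde v$ consist of the sets $[20]\sm K$ with $M\sm\park(K)\in v$. Packets are mapped monotonically into packets, so $v\mapsto\tilde v$ preserves consistency and compatibility, as well as inclusion. By Theorem~\ref{thm:bruhat}(a),(b), it is an order-preserving map $B(10,4)\to B(20,14)$.

\emph{Step 2: passing to triangulations.} We use the cross-section map $g:B(n,d+1)\to\Sone(n,d)$ of \cite{KV,Th03,W23}. Let $g(v)$ consist of the $(d+1)$-sets $S$ such that, for every $z\notin S$,
\begin{equation}\label{eq:g}
S\cup z\in v\iff z\text{ is an odd gap of }S .
\end{equation}
Then $g(\emptyset)=\hat0$. In a single step from $v$ to $v\cup\{X\}$, only facets $S=X\sm t$ of $X$ can be affected. Fix $z\notin X$. Since $v$ and $v\cup\{X\}$ are both consistent, the left side of \eqref{eq:g} changes exactly when $t$ passes $z$. So does the right side. Thus the conditions with $z\notin X$ hold for all facets of $X$ or for none, and the step is the flip $X$ or changes nothing. So $g$ is well defined and order-preserving. Put $\psi(v)=g(\tilde v)$.

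\emph{Step 3: $\pi\circ\psi=\mathrm{id}$.} Fix $H$ and $j\in H$, and put $J=(M\sm H)\cup j$. Let $S$ arise from $[20]$ by removing one $z_i\in P_i$ for each $i\in J$. Whether $S\cup z_i\in\tilde v$ does not depend on these choices. Changing the choice of $z_i$ changes the parity of that gap and of no other. So we can choose $S\in\psi(v)$.

The set $S\cup z_j$ meets every block of $x(H)$. Its facet $S$ is an upper facet if $H\in v$, and a lower facet otherwise. Hence $H\in\pi(\psi(v))$ if and only if $H\in v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:first}]
Under $\pi$, every maximal chain of $[\psi(u),\psi(u')]$ in $\Sone(20,13)$ gives a saturated chain from $u$ to $u'$, and so has a type. By Lemmas~\ref{lem:types} and~\ref{lem:section}, both $c_0$ and $c_1$ occur.

Any two maximal chains of a finite interval are linked by moves, each of which alters the chain only inside a subinterval with disconnected open interval. This follows by induction on the size of the interval. If the open interval is disconnected, one move suffices. If it is connected, the chains are linked by a sequence of maximal chains in which neighbors share an interior element.

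Suppose that all these subintervals are facial. Then $r(\delta)=2$ for each, so the non-simplex cells of $\delta$ are two cells with $15$ vertices or one cell $V$ with $16$. If a move changes whether $Y$ belongs to the type, then all four $5$-sets $H$ with $09\subset H\subset Y\cup09$ are added inside the subinterval. This is impossible with two flips. In the other case $V$ meets every block of each of these $x(H)$. So the four vertices outside $V$ lie in four different pairs $P_i$, whose indices form $M\sm(Y\cup09)$. This determines $Y$.

Each move therefore changes the type by at most one set, which contradicts \eqref{eq:cycle}.

The same argument applies to $[u,u']$ in $B(10,4)$. Facial intervals there are products of higher Bruhat orders with spherical proper parts \cite[\S6]{Rei}. One with a disconnected open interval adds either two sets or a single packet, so again it changes the type by at most one set.
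\end{proof}

\section{Open Problems}\label{sec:open}

\begin{enumerate}
\item For which $(n,d)$ are all non-facial open intervals of $\Sone(n,d)$ contractible? This holds for $d\le4$ and for $n\le d+5$, and it fails for $(20,13)$. We do not know the answer for $d=5$.
\item Which homotopy types occur among the open intervals of $\Stwo(n,d)$ when $d\ge5$ and $n\ge d+6$? Our proof exhibits only an empty non-facial open interval. It does not decide whether the M\"obius function can take values other than $0$ and $\pm1$.
\end{enumerate}

\end{document}
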